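\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sq}{\mathcal{S}^q}

\begin{document}

\title{Optimizers of Gagliardo-Nirenberg-Sobolev inequalities for relativistic Fermions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wu, Zeng and Zhang on the optimizers of the finite rank Gagliardo-Nirenberg-Sobolev (GNS) inequality with kinetic energy $\sqrt{-\Delta}$ and interaction $|x|^{-\alpha}$. We first remove the orthonormality constraint, after which existence and compactness need no localization. We then obtain the whole structure of an optimizer from one linear inequality. Finally, for $\alpha\le 1$, we show by dilating a test function that the mean field operator has infinitely many negative eigenvalues. This replaces all regularity and decay estimates, and shows that the best constant decreases strictly at every rank, for every admissible Schatten exponent $q>1$. One clause of the original statement turns out to be false at $q=1$; we give the counterexample and prove the clause for $q>1$.
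\end{abstract}

\noindent{\bf MSC}: 35J20; 35Q55; 35P15

\noindent{\bf Keywords}: Gagliardo-Nirenberg-Sobolev inequality; finite Fermi system; Gram matrix; mean field operator; strict monotonicity

\section{Introduction}

A star made of relativistic fermions collapses when gravity is too strong, because its kinetic and gravitational energies scale in the same way. In a mean field description without exchange term, a state is a one-body density matrix $0\le\gamma\le1$ with density $\rho_\gamma$, and its energy is
\begin{equation}\label{energy}
\mathcal{E}_K(\gamma)=\Tr\big((\sqrt{-\Delta+m^2}+V)\gamma\big)-K\int_{\R^3}(\rho_\gamma*|x|^{-1})\rho_\gamma\,dx .
\end{equation}
Lieb and Thirring \cite{lt} and Lieb and Yau \cite{ly} analyzed the collapse in the many-body theory. Lenzmann and Lewin \cite{lele} constructed Hartree-Fock and Hartree-Fock-Bogoliubov ground states below the critical mass, and Chen, Guo, Nam and Ou Yang \cite{cgno} treated the critical mass. For at most $N$ particles in a trap $V$, Wu, Zeng and Zhang \cite{wzz} identified the critical coupling $K$ in \eqref{energy} with the best constant of a GNS-inequality. That inequality is the subject of this paper.

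Let $\mathcal{R}_N$ be the set of operators $\gamma=\sum_{j=1}^Nk_j|u_j\rangle\langle u_j|$, where $k_j\ge0$ and the $u_j\in H^{\frac12}(\R^3;\CC)$ are orthonormal in $L^2$. For such $\gamma$ and $1\le q\le\infty$ we write
\[
\rho_\gamma=\sum_{j=1}^Nk_j|u_j|^2,\qquad
T(\gamma)=\Tr(\sqrt{-\Delta}\gamma)=\sum_{j=1}^Nk_j\|(-\Delta)^{\frac14}u_j\|_2^2,\qquad
\|\gamma\|_{\Sq}=\|(k_j)\|_{\ell^q}.
\]
For $0<\alpha<2$ and real functions $f,g$, put $D(f,g)=\int_{\R^3}(f*|x|^{-\alpha})g\,dx$ and $D(f)=D(f,f)$. The best constant in question is
\begin{equation}\label{GNS}
\K_{\alpha,q}^{(N)}:=\inf_{0\ne\gamma\in\mathcal{R}_N}\frac{\|\gamma\|_{\Sq}^{\frac{2-\alpha}{\alpha}}\,T(\gamma)}{D(\rho_\gamma)^{1/\alpha}},
\end{equation}
and \eqref{energy} corresponds to $\alpha=1$, $q=\infty$. The quotient is invariant under translations. It is also invariant under the scalings $k_j\mapsto ck_j$, $u_j\mapsto\lambda^{3/2}u_j(\lambda\,\cdot)$, which multiply $\|\gamma\|_{\Sq}$, $T(\gamma)$ and $D(\rho_\gamma)$ by $c$, $c\lambda$ and $c^2\lambda^\alpha$. Since $\alpha\neq2$, every optimizer can be scaled so that
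\begin{equation}\label{normal}
T(\gamma)=D(\rho_\gamma)=1 ,
\end{equation}
and we then call it \emph{normalized}.

Problems of this type were first studied for $-\Delta$ with a local nonlinearity, by Gontier, Lewin and Nazar \cite{gln} and by Frank, Gontier and Lewin \cite{fgl}. Their method has three steps. A minimizing sequence of operators is localized in space. The equation of an optimizer is found by a series of perturbations. Two distant copies of an optimizer are then orthonormalized and their interaction is estimated, which compares rank $2N$ with rank $N$. Wu, Zeng and Zhang \cite[Theorem 1.1]{wzz} carried this out for \eqref{GNS}. There the first step needs a localization formula for $\sqrt{-\Delta}$, and the third needs regularity theory and pointwise upper and lower bounds at infinity. Recently the same scheme was used by Chen, Deng, Guo and Wang \cite{cdgw} for $\sqrt{-\Delta}$ with a local nonlinearity, and by Li, Wu and Zeng \cite{lwz} for $-\Delta$ with a Hartree term.

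We replace each of the three steps by a shorter argument, and obtain the theorem of \cite{wzz} in the following form. Set
\[
q_\alpha:=\frac{2-\alpha}{1-\alpha}\ \text{ for }0<\alpha<1,\qquad q_\alpha:=\infty\ \text{ for }1\le\alpha<2,
\]
and let $q'$ be the exponent conjugate to $q$. Eigenvalues are always counted with multiplicity.

\begin{theorem}\label{main}
Let $1\le N<\infty$, $0<\alpha<2$ and $1\le q\le q_\alpha$. Then $\K_{\alpha,q}^{(N)}$ is positive and \eqref{GNS} has an optimizer. In addition, the following hold.
\begin{itemize}
\item[\rm(i)] If $q<q_\alpha$, every minimizing sequence has, after scalings and translations, a subsequence $\gamma_n$ such that $(1-\Delta)^{\frac14}(\gamma_n-\gamma)(1-\Delta)^{\frac14}\to0$ in trace norm for some optimizer $\gamma$.

\item[\rm(ii)] Let $\gamma$ be any normalized optimizer, $R$ its rank, and $H_{\alpha,\gamma}:=\sqrt{-\Delta}-\frac2\alpha\rho_\gamma*|x|^{-\alpha}$. Then
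\[
\gamma=\sum_{j=1}^Rk_j|u_j\rangle\langle u_j|,\qquad k_j>0,\quad \langle u_i,u_j\rangle=\delta_{ij},\quad H_{\alpha,\gamma}u_j=\mu_ju_j .
\]
If $q>1$ and $R<N$, then $H_{\alpha,\gamma}$ has exactly $R$ negative eigenvalues. If $q=1$, then $R=1$.

\item[\rm(iii)] The numbers $\mu_1\le\dots\le\mu_R$ are strictly negative and are the $R$ lowest eigenvalues of $H_{\alpha,\gamma}$. If $q>1$, then
\begin{equation}\label{weights}
k_j=\frac{2-\alpha}{\alpha}\,\frac{|\mu_j|^{q'-1}}{\sum_{i=1}^R|\mu_i|^{q'}},\qquad 1\le j\le R .
\end{equation}

\item[\rm(iv)] If $0<\alpha\le1$, then $H_{\alpha,\gamma}$ has infinitely many negative eigenvalues. If also $q>1$, then $R=N$ and
\begin{equation}\label{strict}
\K_{\alpha,q}^{(2N)}\le\K_{\alpha,q}^{(N+1)}<\K_{\alpha,q}^{(N)}\qquad\text{for every }N\ge1 .
\end{equation}
\end{itemize}
\end{theorem}

We describe the three arguments and their origins.

For existence, we write $\gamma=\sum_j|v_j\rangle\langle v_j|$ with arbitrary $v_j$. The Schatten norm becomes the norm of an $N\times N$ Gram matrix, which splits under weak convergence just as the kinetic energy does. The method of Lieb \cite{lieb} and Brezis and Lieb \cite{bl} then applies as it does to a single function; see Bellazzini, Frank and Visciglia \cite{bfv} for scalar problems with Riesz energies. Relaxing orthonormality to a condition on the Gram matrix goes back to Lieb and Simon \cite{ls}. Vanishing is excluded as in Lions \cite{lions84}, and the concluding use of H\"older's inequality is as in \cite{fgl,wzz}.

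For (ii) and (iii), we show that an optimizer is a global minimizer of the linear functional $\gamma'\mapsto\Tr(H_{\alpha,\gamma}\gamma')$. The computation is the one behind the duality with Lieb-Thirring inequalities in \cite[Lemma 5]{fgl} and \cite[Theorem 1.2]{wzz}. Its equality case gives all the assertions, with no distinction between $\alpha\le1$ and $\alpha>1$.

For (iv), we use the classical fact that a long range attractive potential binds dilated test functions \cite[Theorem XIII.6]{rs}, which is also used to fill all orbitals in atomic Hartree-Fock theory \cite{ls,lions87}. At $\alpha=1$ the two terms of $H_{\alpha,\gamma}$ scale alike, so the total charge has to be large enough. We observe that the existence of one bound state already guarantees this. For the quotient with exchange term, at $\alpha=1$ and $q=\infty$, strict decrease at every rank was proved in \cite{cgno} by a different argument, which rests on the existence theorem of \cite{lele}.

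\begin{remark}
Theorem \ref{main} compares with \cite[Theorem 1.1]{wzz} as follows.
\begin{itemize}
\item[(a)] The translations in (i) and the normalization \eqref{normal} are implicit in the statement of \cite{wzz} and are used in its proof.
\item[(b)] Parts (iii) and (iv) are stronger here. In \cite{wzz}, strict negativity and \eqref{weights} are stated for $1<q<q_\alpha$ and for $(\alpha,q)=(1,\infty)$, and the $\mu_j$ are identified as the lowest eigenvalues when $\alpha\le1$ or $R<N$. Part (iv) there asserts $\K_{\alpha,q}^{(2N)}<\K_{\alpha,q}^{(N)}$, and strict decrease along some sequence of ranks, for $q$ close to $q_\alpha$.
\item[(c)] In \cite{wzz}, the assertion that $H_{\alpha,\gamma}$ has at most $R$ negative eigenvalues when $R<N$ is made for $q=1$ too. In that generality it is false, see Remark \ref{q1}. This is the only point at which we assert less.
\end{itemize}
\end{remark}

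\textbf{Structure of the paper.} Section \ref{sec2} contains the proof of Theorem \ref{main} and the counterexample at $q=1$. The Appendix proves the two lemmas used there, one on matrices and one on the negative spectrum.

\section{Existence, expression and rank of optimizers for Hartree type inequality}\label{sec2}

Throughout, $\K:=\K_{\alpha,q}^{(N)}$ and $p:=\frac6{6-\alpha}$, so that $2<2p<3$. We use three textbook facts.
\begin{itemize}
\item[(F1)] The Hardy-Littlewood-Sobolev inequality $\|f*|x|^{-\alpha}\|_{6/\alpha}\le C\|f\|_p$ holds, so $|D(f,g)|\le C\|f\|_p\|g\|_p$. The Fourier transform of $|x|^{-\alpha}$ is positive, and $D$ is an inner product on $L^p(\R^3;\R)$. See \cite[Chapters 4 and 5]{lilo}.

\item[(F2)] The Sobolev inequality $\|u\|_3\le C\|(-\Delta)^{\frac14}u\|_2$ holds. If $Q$ runs over the unit cubes of the integer lattice, the embedding $H^{\frac12}(Q)\subset L^{2p}(Q)$ is compact and $\sum_Q\|u\|_{H^{1/2}(Q)}^2\le C\|u\|_{H^{1/2}(\R^3)}^2$. See \cite{dpv}.

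\item[(F3)] Multiplication by a real $W\in L^r(\R^3)$, $3<r<\infty$, is compact from $H^1$ to $L^2$. Hence $H=\sqrt{-\Delta}-W$ is self-adjoint on $H^1$ and bounded below, with form domain $H^{\frac12}$ and essential spectrum $[0,\infty)$. Let $\mu_1\le\mu_2\le\cdots$ be its negative eigenvalues, followed by zeros if there are finitely many. By the min-max principle, the $j$-th eigenvalue of the form of $H$ on any finite dimensional subspace of $H^{\frac12}$ is at least $\mu_j$. See \cite[Sections XIII.1--XIII.4]{rs}.
\end{itemize}
Expressions such as $\langle f,Hu\rangle$ and $\Tr(H\gamma)$ are understood in the sense of forms.

\medskip
\noindent\textit{Proof of Theorem \ref{main}.} \textbf{I. Existence and compactness.}
For $v=(v_1,\dots,v_N)$ in $X:=H^{\frac12}(\R^3;\CC^N)$, set
\[
\gamma_v=\sum_{j=1}^N|v_j\rangle\langle v_j|,\qquad G(v)=\big(\langle v_i,v_j\rangle\big)_{i,j=1}^N,\qquad T(v)=\|(-\Delta)^{\frac14}v\|_2^2 .
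\]
Then $\mathcal{R}_N=\{\gamma_v:v\in X\}$, $\rho_{\gamma_v}=|v|^2$ and $T(\gamma_v)=T(v)$. If $L:\CC^N\to L^2$ is the map $z\mapsto\sum_jz_jv_j$, then $\gamma_v=LL^*$ and $G(v)=L^*L$, so these two have the same Schatten norms. Thus $\K$ is the best constant in
\begin{equation}\label{vec}
\K^\alpha D(|v|^2)\le T(v)^\alpha\,\|G(v)\|_{\Sq}^{2-\alpha},\qquad v\in X .
\end{equation}
We have $D(|v|^2)\le C\|v\|_{2p}^4\le C\|v\|_3^{2\alpha}\|v\|_2^{4-2\alpha}$ by (F1) and H\"older's inequality. Since $\|v\|_3^2\le CT(v)$ and $\|v\|_2^2=\Tr G(v)\le N\|G(v)\|_{\Sq}$, it follows that $\K>0$.

Take any minimizing sequence $\gamma_{v^n}$ and scale it so that
\[
T(v^n)=\|G(v^n)\|_{\Sq}=1,\qquad \K^\alpha D(|v^n|^2)\to1 .
\]
Then $v^n$ is bounded in $X$, and (F1) and (F2) give
\[
0<c\le\|v^n\|_{2p}^{2p}\le\sup_Q\|v^n\|_{L^{2p}(Q)}^{2p-2}\sum_Q\|v^n\|_{L^{2p}(Q)}^2\le C\sup_Q\|v^n\|_{L^{2p}(Q)}^{2p-2}.
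\]
After translations, $\|v^n\|_{L^{2p}(Q)}$ is therefore bounded away from zero on one fixed cube. By the compact embedding, a subsequence converges weakly in $X$ and almost everywhere to some $v\ne0$.

Put $w^n=v^n-v$. Weak convergence gives
\begin{equation}\label{split1}
T(v^n)=T(v)+T(w^n)+o(1),\qquad G(v^n)=G(v)+G(w^n)+o(1).
\end{equation}
Since $w^n$ is bounded in $L^{2p}$ and tends to zero almost everywhere, $|w^n|^p\rightharpoonup0$ in $L^2$ and $|w^n|^2\rightharpoonup0$ in $L^p$. The first limit shows that $\int|v|^p|w^n|^p\,dx\to0$, so $|v^n|^2-|v|^2-|w^n|^2\to0$ in $L^p$. The second shows that $D(|v|^2,|w^n|^2)\to0$. Hence
\begin{equation}\label{split2}
D(|v^n|^2)=D(|v|^2)+D(|w^n|^2)+o(1).
\end{equation}

Passing to a subsequence along which $G(w^n)$ converges, define
\[
t=T(v),\quad a=\|G(v)\|_{\Sq},\quad b=\lim_{n\to\infty}\|G(w^n)\|_{\Sq},\quad
s_1=t^\alpha a^{2-\alpha},\quad s_2=(1-t)^\alpha b^{2-\alpha}.
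\]
By \eqref{split1} and Lemma \ref{matrix}, we have $0<t\le1$, $s_1>0$ and $\|(a,b)\|_{\ell^q}\le1$. Let $\sigma=\alpha+\frac{2-\alpha}q$. The hypothesis $q\le q_\alpha$ says exactly that $\sigma\ge1$, and H\"older's inequality gives
\[
\big(s_1^{1/\sigma}+s_2^{1/\sigma}\big)^\sigma\le\|(t,1-t)\|_{\ell^1}^\alpha\,\|(a,b)\|_{\ell^q}^{2-\alpha}\le1 .
\]
We now use \eqref{split2} and apply \eqref{vec}, first to $w^n$ and then to $v$, to get
\begin{equation}\label{chain}
1\le\K^\alpha D(|v|^2)+s_2\le s_1+s_2\le s_1^{1/\sigma}+s_2^{1/\sigma}\le1 .
\end{equation}
Equality holds throughout. In particular $\K^\alpha D(|v|^2)=s_1$, so $\gamma_v$ is an optimizer.

If $q<q_\alpha$, then $\sigma>1$ and $q<\infty$. From $0<s_1=s_1^{1/\sigma}$ we get $s_1=1$, hence $t=a=1$ and $b=0$. This means that $v^n\to v$ strongly in $X$, which proves (i).

\medskip
\textbf{II. Expression of optimizers by a linear problem.}
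Let $\gamma$ be a normalized optimizer, and write $\rho=\rho_\gamma$, $H=H_{\alpha,\gamma}$ and $M=\|\gamma\|_{\Sq}$, so that $\K^\alpha=M^{2-\alpha}$. By (F1), fact (F3) applies to $H$ with $r=6/\alpha$; let $\mu_j$ be the numbers defined there. Consider
\[
\mathcal{B}=\{\gamma'\in\mathcal{R}_N:\|\gamma'\|_{\Sq}\le M\}.
\]
For $\gamma'\in\mathcal{B}$ and $\tau=T(\gamma')$, inequality \eqref{vec} gives $D(\rho_{\gamma'})\le\tau^\alpha$. By the Cauchy-Schwarz inequality for $D$,
\begin{equation}\label{linear}
\Tr(H\gamma')=\tau-\frac2\alpha D(\rho,\rho_{\gamma'})\ge\tau-\frac2\alpha D(\rho_{\gamma'})^{\frac12}\ge\tau-\frac2\alpha\tau^{\frac\alpha2}\ge1-\frac2\alpha=\Tr(H\gamma).
\end{equation}
The last inequality holds because $\tau-\frac2\alpha\tau^{\alpha/2}$ has its unique minimum on $[0,\infty)$ at $\tau=1$. Equality throughout forces $D(\rho,\rho_{\gamma'})=D(\rho_{\gamma'})=1$, that is, $D(\rho-\rho_{\gamma'})=0$. We have shown that
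\begin{equation}\label{key}
\text{$\gamma$ minimizes $\Tr(H\gamma')$ over $\mathcal{B}$, and every minimizer has density $\rho$.}
\end{equation}

It remains to solve this linear problem. Write $\gamma=\sum_{j=1}^Rk_j|u_j\rangle\langle u_j|$ with orthonormal $u_j$ and $k_1\ge\dots\ge k_R>0$, and set $k_j=0$ for $j>R$. Let $P_l$ be the orthogonal projection onto the span of $u_1,\dots,u_l$. By (F3), every orthogonal projection $P$ of rank $l$ with range in $H^{\frac12}$ satisfies Ky Fan's inequality $\Tr(HP)\ge\mu_1+\dots+\mu_l$. Together with H\"older's inequality this gives
\begin{equation}\label{fan}
\Tr(H\gamma)=\sum_{l=1}^R(k_l-k_{l+1})\Tr(HP_l)\ge\sum_{j=1}^Nk_j\mu_j\ge-M\,\|(\mu_1,\dots,\mu_N)\|_{\ell^{q'}} .
\end{equation}
The right side equals $\Tr(H\gamma')$ for some $\gamma'\in\mathcal{B}$: take orthonormal eigenfunctions for the negative numbers among $\mu_1,\dots,\mu_N$, with the weights that are extremal in H\"older's inequality. By \eqref{key}, both inequalities in \eqref{fan} are equalities.

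\emph{The first equality determines the $u_j$.} Let $l$ be such that $k_l>k_{l+1}$. Then $\Tr(HP_l)=\mu_1+\dots+\mu_l$, the least possible value. Replace $u_j$, $j\le l$, by $u_j\cos\theta+f\sin\theta$, where $f\in H^{\frac12}$ is a unit vector orthogonal to $\Ran P_l$. Differentiating at $\theta=0$, for $f$ and for ${\rm i}f$, gives $\langle f,Hu_j\rangle=0$. Hence $\Ran P_l$ lies in the domain of $H$ and is invariant under $H$. By (F3) and the value of the trace, the eigenvalues of $H$ on $\Ran P_l$ are $\mu_1,\dots,\mu_l$. These invariant spaces are nested, and $\gamma$ is a multiple of the identity on each successive orthogonal difference. We may therefore choose the $u_j$ so that
\[
Hu_j=\mu_ju_j,\qquad 1\le j\le R .
\]
Moreover $\mu_R<0$. Otherwise $\gamma-k_R|u_R\rangle\langle u_R|$ would be a minimizer in \eqref{key} with a different density.

\emph{The second equality determines the $k_j$.} Let $1<q\le\infty$. Equality in H\"older's inequality gives $c>0$ such that
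\[
k_j=c\,|\mu_j|^{q'-1}\qquad\text{for every $j\le N$ with $\mu_j<0$}.
\]
The identity $\sum_jk_j|\mu_j|=-\Tr(H\gamma)=\frac{2-\alpha}\alpha$ fixes $c$ and yields \eqref{weights}. If $R<N$, then $k_{R+1}=0$ forces $\mu_{R+1}=0$, so $H$ has exactly $R$ negative eigenvalues.

If $q=1$, equality in H\"older's inequality means $\mu_1=\dots=\mu_R$. Then $M|u\rangle\langle u|$ is a minimizer in \eqref{key} for every unit vector $u\in\Ran\gamma$, so $M|u|^2=\rho$. If $R\ge2$, we apply this to $u_1$, $u_2$, $(u_1+u_2)/\sqrt2$ and $(u_1+{\rm i}u_2)/\sqrt2$, and find $|u_1|=|u_2|$ and $\overline{u_1}u_2=0$ almost everywhere. This is impossible, so $R=1$. Parts (ii) and (iii) are proved.

\medskip
\textbf{III. Strict decrease of $\K_{\alpha,q}^{(N)}$ in $N$.}
Let $0<\alpha\le1$. Since $\mu_1<0$, Lemma \ref{spectrum} shows that $H$ has infinitely many negative eigenvalues. If $q>1$, part (ii) then excludes $R<N$. So for every $N$, all optimizers for $\K_{\alpha,q}^{(N)}$ have rank $N$. In particular an optimizer for $\K_{\alpha,q}^{(N)}$, which belongs to $\mathcal{R}_{N+1}$, is not an optimizer for $\K_{\alpha,q}^{(N+1)}$. Together with $\mathcal{R}_{N+1}\subset\mathcal{R}_{2N}$, this gives \eqref{strict}. \qed

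\begin{remark}\label{q1}
Let $q=1$, $N\ge2$ and $0<\alpha\le1$. By Theorem \ref{main}, every normalized optimizer has rank $R=1<N$, while $H_{\alpha,\gamma}$ has infinitely many negative eigenvalues. So the condition $q>1$ cannot be removed from (ii). The argument in \cite{wzz} adds an orbital with a small weight $t$. This changes $\Tr(\gamma^q)$ by $t^q$, which is $o(t)$ only when $q>1$. The applications to \eqref{energy} in \cite{wzz} have $q=\infty$ and are not affected.

The clause also fails at $q=1$ for $\alpha$ slightly above $1$. Indeed, if $\alpha_n\searrow1$, then $|x|^{-\alpha_n}\to|x|^{-1}$ in $L^{3/2}+L^\infty$. By Young's inequality, $D(|u|^2,|w|^2)$ converges uniformly for $u,w$ in bounded subsets of $H^{\frac12}$. Optimizers for $\alpha_n$ with $T(\gamma)=\Tr\gamma=1$ thus form a minimizing sequence for $\alpha=1$. By (i) they converge up to translations and a subsequence, and so do their normalized versions $\gamma_n$, say to $\gamma$. On a two-dimensional space where $H_{1,\gamma}$ is negative definite, so is $H_{\alpha_n,\gamma_n}$ for large $n$. We do not determine the number of negative eigenvalues at $q=1$ for the remaining $\alpha$.
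\end{remark}

\section{Appendix}

We prove the two lemmas used in Section \ref{sec2}. The first is a known inequality of McCarthy \cite{mc}.

\begin{lemma}\label{matrix}
Let $A,B\ge0$ be $N\times N$ matrices and $1\le q\le\infty$. Then
\[
\big\|\big(\|A\|_{\Sq},\|B\|_{\Sq}\big)\big\|_{\ell^q}\le\|A+B\|_{\Sq}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the $N\times2N$ matrix $(A^{1/2}\ \ B^{1/2})$. Then $SS^*=A+B$, while $S^*S$ has diagonal blocks $A$ and $B$. In an orthonormal basis of $\CC^N\oplus\CC^N$ made of eigenvectors of $A$ and of $B$, the diagonal of $S^*S$ lists the eigenvalues of $A$ and $B$. By Jensen's inequality, the $\ell^q$ norm of this diagonal is at most $\|S^*S\|_{\Sq}=\|SS^*\|_{\Sq}$.
\end{proof}

\begin{lemma}\label{spectrum}
Let $0<\alpha\le1$ and $0\le\rho\in L^1(\R^3)\cap L^p(\R^3)$. If $H=\sqrt{-\Delta}-\frac2\alpha\rho*|x|^{-\alpha}$ has a negative eigenvalue, then it has infinitely many.
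\end{lemma}

\begin{proof}
By density there is $\phi\in C_c^\infty(\R^3)$ with $\langle\phi,H\phi\rangle<0$. The function $F=|\phi|^2*|x|^{-\alpha}$ is positive, continuous and vanishes at infinity. With $Z=\frac2\alpha\int_{\R^3}\rho\,dx$ and $T(\phi)=\|(-\Delta)^{\frac14}\phi\|_2^2$, we have
\[
T(\phi)<\frac2\alpha\int_{\R^3}\rho F\,dx\le Z\max F .
\]
The two outer terms do not change when $\phi$ is translated, so we may assume that $T(\phi)<ZF(0)$.

Let $\phi_\varepsilon(x)=\varepsilon^{3/2}\phi(\varepsilon x)$ with $0<\varepsilon\le1$. Since $\varepsilon^{1-\alpha}\le1$, dominated convergence gives, as $\varepsilon\to0$,
\[
\varepsilon^{-\alpha}\langle\phi_\varepsilon,H\phi_\varepsilon\rangle
=\varepsilon^{1-\alpha}T(\phi)-\frac2\alpha\int_{\R^3}\rho(y)F(\varepsilon y)\,dy\le T(\phi)-ZF(0)+o(1).
\]
Thus $\langle\phi_\varepsilon,H\phi_\varepsilon\rangle\le-c\,\varepsilon^\alpha$ for some $c>0$ and all small $\varepsilon$. On the other hand, by Minkowski's inequality and $2\alpha<3$,
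\[
\|H\phi_\varepsilon\|_2\le\varepsilon\|\nabla\phi\|_2+Z\varepsilon^\alpha\,\big\||\phi|^2*|x|^{-2\alpha}\big\|_\infty^{\frac12}\le C\varepsilon^\alpha .
\]
Suppose that $H$ has only finitely many negative eigenvalues. By (F3), its spectrum then misses an interval $(-\delta,0)$, so $\lambda^2+\delta\lambda\ge0$ for every $\lambda$ in the spectrum. The spectral theorem yields
\[
0\le\|H\phi_\varepsilon\|_2^2+\delta\langle\phi_\varepsilon,H\phi_\varepsilon\rangle\le C^2\varepsilon^{2\alpha}-c\,\delta\,\varepsilon^\alpha,
\]
which is false for small $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfv} J. Bellazzini, R. L. Frank and N. Visciglia, Maximizers for Gagliardo-Nirenberg inequalities and related non-local problems, \emph{Math. Ann.} 360 (2014), 653--673.

\bibitem{bl} H. Brezis and E. H. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

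\bibitem{cdgw} B. Chen, Y. Deng, Y. Guo and C. Wang, On the limiting behavior of $L^2$-critical pseudo-relativistic Fermi systems, arXiv:2603.14286.

\bibitem{cgno} B. Chen, Y. Guo, P. T. Nam and D. H. Ou Yang, Mass-critical neutron stars in the Hartree-Fock and Hartree-Fock-Bogoliubov theories, arXiv:2504.16462.

\bibitem{dpv} E. Di Nezza, G. Palatucci and E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, \emph{Bull. Sci. Math.} 136 (2012), 521--573.

\bibitem{fgl} R. L. Frank, D. Gontier and M. Lewin, The nonlinear Schr\"odinger equation for orthonormal functions II: application to Lieb-Thirring inequalities, \emph{Comm. Math. Phys.} 384 (2021), 1783--1828.

\bibitem{gln} D. Gontier, M. Lewin and F. Q. Nazar, The nonlinear Schr\"odinger equation for orthonormal functions: existence of ground states, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1203--1254.

\bibitem{lele} E. Lenzmann and M. Lewin, Minimizers for the Hartree-Fock-Bogoliubov theory of neutron stars and white dwarfs, \emph{Duke Math. J.} 152 (2010), 257--315.

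\bibitem{lwz} Z. Li, Y. Wu and X. Zeng, Mass concentration and ground states of Fermi systems in Hartree-Fock model with potentials, arXiv:2610.33530.

\bibitem{lieb} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{lilo} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{ls} E. H. Lieb and B. Simon, The Hartree-Fock theory for Coulomb systems, \emph{Comm. Math. Phys.} 53 (1977), 185--194.

\bibitem{lt} E. H. Lieb and W. Thirring, Gravitational collapse in quantum mechanics with relativistic kinetic energy, \emph{Ann. Physics} 155 (1984), 494--512.

\bibitem{ly} E. H. Lieb and H.-T. Yau, The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics, \emph{Comm. Math. Phys.} 112 (1987), 147--174.

\bibitem{lions84} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

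\bibitem{lions87} P.-L. Lions, Solutions of Hartree-Fock equations for Coulomb systems, \emph{Comm. Math. Phys.} 109 (1987), 33--97.

\bibitem{mc} C. A. McCarthy, $c_p$, \emph{Israel J. Math.} 5 (1967), 249--271.

\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{wzz} Y. Wu, X. Zeng and Y. Zhang, Gagliardo-Nirenberg-Sobolev inequalities and ground states of Fermions in relativistic Hartree-Fock model, arXiv:2505.06613.

\end{thebibliography}

\end{document}
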